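\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lb}{\underline{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title[A plane wave counterexample to local existence]{A plane wave counterexample to local existence in $H^2$ for Einstein's equations in wave coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ettinger and Lindblad showed that a solution of the Einstein vacuum equations in wave coordinates can have small $H^2$ data and leave $H^2$ instantly, while its curvature stays small in $L^2$. We give a short, self-contained proof of their theorem. The solution is a classical plane wave, brought into wave coordinates by rescaling one null coordinate. It depends on only two variables and is given by explicit integrals.
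\end{abstract}

\maketitle

\section{Introduction}

The coordinates $(t,x)\in\R^{1+3}$ are wave coordinates for a Lorentzian metric $g$ if each of them solves the wave equation of $g$, that is, if
\begin{equation}\label{eq:wave}
\pa_\alpha\big(\sqrt{|g|}\,g^{\alpha\beta}\big)=0,\qquad |g|=|\det (g_{\alpha\beta})|.
\end{equation}
Under this condition the vacuum equations $\Ric(g)=0$ take the form
\[
g^{\alpha\beta}\pa_\alpha\pa_\beta\, g_{\mu\nu}=F_{\mu\nu}(g)[\pa g,\pa g],
\]
with $F$ quadratic in $\pa g$. The local existence problem asks for which $s$ data $(g,\pa_tg)$ in $H^s\times H^{s-1}$ give a solution that stays in this space for a short time.

Large $s$ goes back to Choquet-Bruhat \cite{CB}, and the range $s>2$ is due to Klainerman--Rodnianski \cite{KR} and Smith--Tataru \cite{ST}. At $s=2$, Klainerman--Rodnianski--Szeftel \cite{KRS} control the solution by the $L^2$ norm of its initial curvature, but in a different gauge. Ettinger and Lindblad \cite{EL} proved that in wave coordinates this endpoint fails. We give a simpler proof of their result.

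Let $m$ be the Minkowski metric, let $e_1=(1,0,0)$, and set
\begin{equation}\label{eq:D}
\begin{gathered}
D_t=\{x\in\R^3:\ |x-(2-t)e_1|<2(1-t)\},\\
D=\{(t,x):\ 0\le t<1,\ x\in D_t\}.
\end{gathered}
\end{equation}
We call $D$ a \emph{domain of dependence} for $g$ if every past directed causal curve starting in $D$ stays in $D$ until it reaches $t=0$. In particular $D$ then contains the backward light cone of each of its points. Norms of tensors refer to their components in the coordinates $(t,x)$.

\begin{theorem}[Ettinger--Lindblad]\label{th:main}
For every $\ep>0$ there is a smooth Lorentzian metric $g$ on $D$ which satisfies $\Ric(g)=0$ and \eqref{eq:wave}, for which $D$ is a domain of dependence, and such that
\begin{align}
\|g(0,\cdot)-m\|_{H^2(D_0)}+\|\pa_tg(0,\cdot)\|_{H^1(D_0)}&\le\ep,\label{eq:small}\\
\|g(t,\cdot)\|_{H^2(D_t)}=\|\pa_tg(t,\cdot)\|_{H^1(D_t)}&=\infty,&&0<t<1,\label{eq:large}\\
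\|R(t,\cdot)\|_{L^2(D_t)}&\le C\ep,&&0\le t<1.\label{eq:curv}
\end{align}
Here $R$ is the curvature tensor and $C$ is an absolute constant.
\end{theorem}

\begin{rema}
This is \cite[Theorem 1.1]{EL}. There too the statement concerns a cone with vertex at time $t=1$, so that \eqref{eq:large} covers every positive time at which the solution is defined.
\end{rema}

The source of the singularity is the one found in \cite{EL}, following Lindblad's examples for scalar equations \cite{L1,L2}. By Lindblad--Rodnianski \cite{LR}, the worst quadratic terms of the Einstein equations are modelled by
\begin{equation}\label{eq:model}
\Box\phi_1=0,\qquad \Box\phi_2=-(\Lb\phi_1)^2,
\end{equation}
where $\Box=-\pa_t^2+\Delta$ and $\Lb=\pa_t-\pa_{x_1}$. In \cite{EL}, $\phi_1$ is a travelling wave with a logarithmically unbounded derivative, restricted to balls tangent to its singular plane. The logarithm is weak enough for $\phi_1$ to be in $H^2$, but its square takes $\phi_2$ out of $H^2$. We keep this profile, as well as the idea of using a cone wider than the light cone.

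Most of the work in \cite{EL} lies in passing from \eqref{eq:model} to the Einstein equations. The linearized wave coordinate condition is solved by adding off-diagonal terms depending on $x_2,x_3$, and the result is corrected to a nonlinear ansatz whose curvature is computed directly. This leads to a Riccati equation, which is estimated by a bootstrap argument. Finally the conormal to the boundary of the domain is estimated.

We start instead from an exact solution. Put
\[
u=x_1-t,\qquad v=x_1+t,\qquad\text{so that}\qquad m=du\,dv+dx_2^2+dx_3^2 .
\]
The plane wave
\begin{equation}\label{eq:rosen}
g=e^{\psi}du\,dw+e^{2\psi+2\chi}dx_2^2+e^{2\psi-2\chi}dx_3^2,\qquad \chi=\chi(u),\quad \psi=\psi(u),
\end{equation}
is Ricci flat when $\psi''=-(\chi')^2$. These metrics are classical, and so is the use of a non-affine null coordinate to reduce their field equation to a quadrature; see Rosen \cite{Ro}, Bondi--Pirani--Robinson \cite{BPR} and \cite[\S35.9]{MTW}. The functions $u,x_2,x_3$ solve the wave equation of \eqref{eq:rosen}. The function $w$ does not, but $e^{-\psi}w$ does. We therefore substitute $w=e^{\psi}v$ and obtain
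\begin{equation}\label{eq:metric}
g=e^{2\psi}\big(du\,dv+v\psi'\,du^2+e^{2\chi}dx_2^2+e^{-2\chi}dx_3^2\big).
\end{equation}
This is the counterexample. The substitution has created the term $v\psi'$, which is exactly the singular component $\phi_2$ of \eqref{eq:model}. No correction terms are needed, and $\psi$ is found by integrating twice.

In Section \ref{sc:model} we choose $\chi$ and $\psi$. In Section \ref{sc:cone} we verify the equations and the estimates, and in Section \ref{sc:light} we show by one inequality that $D$ is a domain of dependence. No result from the papers above is used in the proof.

\section{The model system and the choice of profiles}\label{sc:model}

Since $\Box=4\pa_u\pa_v$ on functions of $(u,v)$ and $\Lb=-2\pa_u$, the pair $\phi_1=\chi(u)$, $\phi_2=v\psi'(u)$ solves \eqref{eq:model} precisely when
\begin{equation}\label{eq:ode}
\psi''=-(\chi')^2 .
\end{equation}
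For $0<u<4$ let
\[
\ell(u)=\log(12/u)\ge1,\qquad \rho(u)=u^{-1}\ell(u)^{-3/4}.
\]
Given $0<\delta\le1$, we take the following smooth solution of \eqref{eq:ode}:
\begin{equation}\label{eq:profiles}
\chi(u)=\delta\int_0^u\ell(s)^{1/4}\,ds,\qquad
\psi(u)=-\delta^2\int_0^u(u-s)\,\ell(s)^{1/2}\,ds .
\end{equation}
In terms of $u$, the ball $D_t$ is given by
\begin{equation}\label{eq:slice}
x_2^2+x_3^2<u\big(4(1-t)-u\big).
\end{equation}
Thus $0<u<4$ and $0<v=u+2t<4$ on $D$, and we regard functions of $u$ as functions on $D$. The constants in $\lesssim$ and $O(\cdot)$ below are absolute.

\begin{lemma}\label{lm:profiles}
For $0<u<4$ we have $1\lesssim\rho$ and
\begin{equation}\label{eq:bounds}
|\chi|+|\psi|+|\psi'|\lesssim\delta,\qquad
|\chi'|+|\chi'|^2+|\chi''|+|\psi''|+|u\psi'''|\lesssim\delta\rho .
\end{equation}
For $0\le t<1$ we have
\begin{equation}\label{eq:L2}
\|\rho\|_{L^2(D_t)}\lesssim1,\qquad \|\psi'''\|_{L^2(D_t)}=\infty .
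\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:bounds} holds because $\ell$ is integrable. Since $u\ell^{7/4}$ is bounded, $1\le\ell\lesssim\rho$. The second bound then follows from
\[
\chi'=\delta\ell^{1/4},\qquad \chi''=-\frac{\delta\rho}{4},\qquad
\psi''=-\delta^2\ell^{1/2},\qquad \psi'''=\frac{\delta^2}{2u\ell^{1/2}} .
\]
By \eqref{eq:slice}, the cross section of $D_t$ at a given $u$ has area at most $4\pi u$, and at least $2\pi(1-t)u$ when $u\le2(1-t)$. Hence, as $d\ell=-du/u$,
\[
\int_{D_t}\rho^2\,dx\le4\pi\int_0^4\frac{du}{u\,\ell^{3/2}}\le 8\pi,\qquad
\int_{D_t}\frac{dx}{u^2\ell}\ge2\pi(1-t)\int_0^{2(1-t)}\frac{du}{u\,\ell}=\infty .\qedhere
\]
\end{proof}

\section{The plane wave inside the cone}\label{sc:cone}

\begin{defin}
Let $g$ be the metric \eqref{eq:metric} on $D$, with $\chi=\chi(u)$ and $\psi=\psi(u)$ given by \eqref{eq:profiles}.
\end{defin}

This metric is smooth on $D$. It is Lorentzian because its $(u,v)$ block has negative determinant. Apart from the statement about the domain, Theorem \ref{th:main} is contained in the next three lemmas.

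\begin{lemma}\label{lm:Ric}
We have $\Ric(g)=0$, and $\|R(t,\cdot)\|_{L^2(D_t)}\lesssim\delta$ for $0\le t<1$.
\end{lemma}

\begin{lemma}\label{lm:wave}
The coordinates $(t,x)$ satisfy \eqref{eq:wave}.
\end{lemma}

\begin{lemma}\label{lm:norms}
We have
\begin{align*}
\|g(0,\cdot)-m\|_{H^2(D_0)}+\|\pa_tg(0,\cdot)\|_{H^1(D_0)}&\lesssim\delta,\\
\|g_{00}(t,\cdot)\|_{H^2(D_t)}=\|\pa_tg_{00}(t,\cdot)\|_{H^1(D_t)}&=\infty,\qquad 0<t<1 .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:Ric}]
This is the textbook computation for a plane wave, which we include for completeness. In the coordinates $(u,w,x_2,x_3)$ with $w=e^\psi v$, the metric is \eqref{eq:rosen}. Put $\lambda_2=\psi'+\chi'$ and $\lambda_3=\psi'-\chi'$, and let $A\in\{2,3\}$, with no summation. The only nonzero covariant derivatives of coordinate fields are
\[
\nabla_u\pa_u=\psi'\pa_u,\qquad
\nabla_u\pa_A=\nabla_A\pa_u=\lambda_A\pa_A,\qquad
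\nabla_A\pa_A=-2e^{-\psi}\lambda_Ag_{AA}\,\pa_w .
\]
In particular $\pa_w$ is parallel, so every component $R_{\alpha\beta\mu\nu}=g([\nabla_\alpha,\nabla_\beta]\pa_\mu,\pa_\nu)$ with an index $w$ vanishes. The others are determined by
\[
[\nabla_2,\nabla_3]\pa_u=[\nabla_2,\nabla_3]\pa_2=0,\qquad
[\nabla_u,\nabla_A]\pa_u=\kappa_A\pa_A,
\]
where $\kappa_A=\lambda_A'+\lambda_A^2-\psi'\lambda_A$. Therefore
\[
R=\sum_{A=2,3}\kappa_A\,g_{AA}\,(du\wedge dx_A)\otimes(du\wedge dx_A),\qquad
\Ric=-(\kappa_2+\kappa_3)\,du^2,
\]
where for the trace we used $g^{uu}=g^{uA}=0$. Now
\[
\kappa_2,\ \kappa_3=\psi''+(\chi')^2\pm(\chi''+\psi'\chi'),
\]
so $\Ric=0$ by \eqref{eq:ode}. The forms $du\wedge dx_A$ have constant components in the coordinates $(t,x)$. Thus $R=O(\delta\rho)$ by \eqref{eq:bounds}, and the estimate follows from \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:wave}]
Condition \eqref{eq:wave} is invariant under linear changes of coordinates, so we may use $(u,v,x_2,x_3)$. In these coordinates $\sqrt{|g|}=\frac12e^{4\psi}$ and
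\[
\big(\sqrt{|g|}\,g^{\alpha\beta}\big)=
\begin{pmatrix}
0&e^{2\psi}&0&0\\
e^{2\psi}&-v\,(e^{2\psi})'&0&0\\
0&0&\frac12e^{2\psi-2\chi}&0\\
0&0&0&\frac12e^{2\psi+2\chi}
\end{pmatrix}.
\]
As $\chi$ and $\psi$ depend only on $u$, each column is divergence free.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:norms}]
Let $k=(e^{2\psi})'$. Since $v=u+2t$, we can write
\begin{equation}\label{eq:split}
g=m+h(u)+t\,k(u)\,du^2,
\end{equation}
where
\[
h=(e^{2\psi}-1)\,du\,dv+\tfrac12uk\,du^2+(e^{2\psi+2\chi}-1)\,dx_2^2+(e^{2\psi-2\chi}-1)\,dx_3^2 .
\]
The chain rule and \eqref{eq:bounds} give
\begin{equation}\label{eq:hk}
|h|+|h'|+|h''|+|k|+|k'|\lesssim\delta\rho,\qquad k''=2e^{2\psi}\psi'''+O(\delta\rho).
\end{equation}
Here $\psi'''$ enters $h''$ only through $(uk)''=2k'+uk''$, where it is multiplied by $u$.

At $t=0$ we have $g-m=h(x_1)$ and $\pa_tg=-h'(x_1)+k(x_1)\,du^2$. The first claim now follows from \eqref{eq:hk} and $\|\rho\|_{L^2(D_0)}\lesssim1$.

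For $0<t<1$ we have $g_{00}=-1+h_{00}(u)+tk(u)$ by \eqref{eq:split}. So by \eqref{eq:hk} both $\pa_{x_1}^2g_{00}$ and $-\pa_{x_1}\pa_tg_{00}$ are of the form
\[
2t\,e^{2\psi}\psi'''+O(\delta\rho).
\]
Since $\psi$ is bounded, \eqref{eq:L2} shows that the error is in $L^2(D_t)$ and the main term is not.
\end{proof}

\section{Controlling the light cones}\label{sc:light}

In the variable $y=x-(2-t)e_1$ the domain \eqref{eq:D} is $|y|<2(1-t)$, a backward cone of speed two. We show that no causal curve moves faster than this.

\begin{lemma}\label{lm:domain}
There is an absolute constant $\delta_0\in(0,1]$ such that for $\delta\le\delta_0$ the slices $D_t$ are spacelike and $D$ is a domain of dependence for $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds} we can choose $\delta_0$ so that $|v\psi'|\le\frac12$ and $e^{\pm2\chi}\ge\frac12$ on $D$. Then, as quadratic forms,
\[
2e^{-2\psi}g\ \ge\ 2\,du\,dv-du^2+dx_2^2+dx_3^2\ =\ -4\,dt^2+|dy|^2 .
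\]
Hence the slices are spacelike, and a causal curve in $D$ can be parametrized by $t$ and satisfies $|dy/dt|\le2$. Along a past directed causal curve the quantity $2(1-t)-|y|$ therefore cannot decrease. Such a curve remains in a compact subset of $D$ and, being Lipschitz in $t$, continues until it reaches $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $C_1$ be the constant in the first estimate of Lemma \ref{lm:norms}, and take $\delta=\min(\delta_0,\ep/C_1)$. By Lemmas \ref{lm:Ric}, \ref{lm:wave} and \ref{lm:domain}, $g$ is a vacuum solution in wave coordinates on the domain of dependence $D$, and \eqref{eq:curv} holds. Lemma \ref{lm:norms} gives \eqref{eq:small} and \eqref{eq:large}.
\end{proof}

\begin{rema}
The two-sided statement in \cite[Section 3]{EL} follows in the same way. For $-1<t<1$ we have $0<u<8$ and $|v|<6$ on $D_t$. With $\ell=\log(24/u)$ the proofs are unchanged apart from the constants, and they give $\|g_{00}(t,\cdot)\|_{H^2(D_t)}=\infty$ for $0<|t|<1$.
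\end{rema}

\end{document}
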